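\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lhom}{\mathcal{H}om}
\newcommand{\Id}{\operatorname{Id}}

\title[Inversion of Fourier-Mukai transforms]
{A Short Proof of the Inversion Theorem for Generalized Fourier-Mukai
Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maciocia showed that two integral transforms are inverse to one another
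exactly when the convolutions of their kernels resolve the diagonals. He also
showed that an invertible kernel of positive rank forces the two varieties to
have the same dimension and torsion canonical bundles, and that the inverse
kernel is its twisted dual. We obtain the first theorem from one direct limit
and the second from one application of Yoneda's lemma. No fibrewise flatness
criterion, representability theorem, or Serre or Grothendieck duality is used.
Both proofs apply to smooth quasi-projective varieties in any characteristic.
\end{abstract}

\maketitle

\section*{Introduction}
Classical Fourier inversion amounts to the statement that the composite of two
exponential kernels is the delta function of the diagonal. For coherent
sheaves the delta function is replaced by $\OO_\Delta$, and Mukai \cite{Muk}
inverted his transform on an abelian variety by computing just such a
composite. Maciocia \cite[Theorem~1.1]{Mac} proved that this is the only way
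in which two transforms defined by a correspondence can be mutually inverse.
He then determined what invertibility implies about the varieties and about
the inverse kernel \cite[Theorem~3.4]{Mac}. These two statements make up the
main general result of that paper, and we shall give simpler proofs of both.
We do not revisit its applications to moduli spaces.

The difficulty lies in passing from an isomorphism of functors to an
isomorphism of kernels. The usual argument tests the functor on points and
rebuilds the kernel from its fibres (see \cite{Mac}, \cite[\S3.3]{BM} and
\cite[Corollary~5.23]{Huy}). One may instead invoke the uniqueness theorems of
Orlov \cite[Theorem~2.2]{Or1} or Canonaco and Stellari
\cite[Theorem~1.2]{CS} for projective varieties, or that of Genovese
\cite[Theorem~5.7]{Gen} for quasi-projective ones. The inverse kernel is then
found by computing left and right adjoints through Grothendieck-Verdier
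duality, as in \cite[\S3.2]{BM}.

In section \ref{s:inv} we test the functor on affine open sets. The functions
on such a set form a union of line bundles, and so each cohomology sheaf of
the kernel is, locally, a direct limit of values of the functor. Reading a
kernel off the structure sheaves of affine open sets is the idea behind the
Eilenberg-Watts construction of Van den Bergh \cite[Lemma~3.1.1]{VdB} and
Nyman \cite{Nym} for abelian categories. The resulting Lemma~\ref{l:limit} is,
for projective varieties, the theorem of Canonaco and Stellari, who prove it
differently.

In section \ref{s:can} we compute the inverse kernel from the Koszul complex
of the diagonal. Two familiar ideas enter. One is to let an equivalence act on
a product, as Orlov does in \cite{Or2}. The other is to regard the dual of
$\OO_\Delta$ as the inverse of the dualising complex, as in \cite{CW} and
\cite[\S3]{Kel}. Section \ref{s:ex} has two examples, and section \ref{s:disc}
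compares the proofs with the earlier ones.

\begin{notation}
Varieties are smooth, irreducible and quasi-projective over an algebraically
closed field. We write $D(S)\subset\Dqc(S)$ for the bounded derived categories
of coherent and of quasi-coherent sheaves, and $\HH^i$ for cohomology sheaves.
All tensor products are derived. An object $E$ of $D(S)$ is represented by a
finite complex of vector bundles, so it has a rank, a determinant and a dual
$E^\vee=\R\lhom(E,\OO_S)$. For $K\in\Dqc(X\times Y)$ we put
\[
F_K(E)=\R p_{2*}(p_1^*E\otimes K),
\]
where $p_1$ and $p_2$ are the projections. The diagonals of $X$ and $Y$ are
$\Delta$ and $\Delta'$, so that $F_{\OO_\Delta}\cong\Id$. We use the
projection formula and flat base change \cite[II.5.6, II.5.12]{RD} freely.
\end{notation}

\section{The Inversion Theorem}\label{s:inv}
Let $x:Z\to X$ and $y:Z\to Y$ be flat maps of varieties and let $P,Q\in D(Z)$.
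The transforms in question are
\[
\R\Phi(E)=\R y_*(x^*E\otimes P)\qquad\text{and}\qquad
\R\hat\Phi(G)=\R x_*(y^*G\otimes Q).
\]
Since $x$ and $y$ need not be proper, we define them on $\Dqc(X)$ and
$\Dqc(Y)$. Write $p_y,p_y'$ for the projections of $Z\times_YZ$ and $p_x,p_x'$
for those of $Z\times_XZ$. With $q_x=(xp_y,xp_y')$ and $q_y=(yp_x,yp_x')$, the
two \emph{convolutions} are
\begin{align*}
\Gamma_X&=\R q_{x*}(p_y^*P\otimes p_y'^*Q)\in\Dqc(X\times X),\\
\Gamma_Y&=\R q_{y*}(p_x^*Q\otimes p_x'^*P)\in\Dqc(Y\times Y).
\end{align*}

\begin{thm}[Maciocia]\label{t:inv}
For an integer $r$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\R\hat\Phi\circ\R\Phi\cong[r]$ on $D(X)$ and
$\R\Phi\circ\R\hat\Phi\cong[r]$ on $D(Y)$;
\item[(b)] $\Gamma_X\cong\OO_\Delta[r]$ and $\Gamma_Y\cong\OO_{\Delta'}[r]$.
\end{enumerate}
When they hold, $\R\Phi$ and $\R\hat\Phi[-r]$ are also inverse equivalences
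between $\Dqc(X)$ and $\Dqc(Y)$.
\end{thm}

That (b) implies (a) is Mukai's calculation. The converse rests on the next
lemma, in which the category of line bundles has all $\OO_X$-linear maps as
its morphisms.

\begin{lemma}\label{l:limit}
Let $K,K'\in\Dqc(X\times Y)$. If there is an isomorphism
$\theta:F_K\to F_{K'}$ of functors on the category of line bundles on $X$,
then $\HH^i(K)\cong\HH^i(K')$ for all $i$.
\end{lemma}

\begin{proof}
Being quasi-projective, $X$ is covered by affine open sets $U=X\setminus H$
with $H$ an effective divisor. For any such set, the inclusion
$j:U\times Y\to X\times Y$ and the projection $\pi:U\times Y\to Y$ are affine
maps. Inverting a local equation of $H$ gives
$\varinjlim_t p_1^*\OO(tH)\otimes K=j_*j^*K$, term by term. Higher direct
images commute with direct limits, as the \v Cech complex of a finite affine
cover of $X$ shows. Hence
\begin{equation}\label{e:limit}
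\varinjlim_t\,\HH^i\bigl(F_K(\OO(tH))\bigr)
=R^ip_{2*}(j_*j^*K)
=\pi_*\bigl(\HH^i(K)|_{U\times Y}\bigr).
\end{equation}
So $\theta$ induces an $\OO_Y$-linear isomorphism $\theta_H$ between the
right-hand sides for $K$ and for $K'$.

A function $f\in\OO(U)$ is a section of some $\OO(sH)$, and it acts on
\eqref{e:limit} through the maps $f:\OO(tH)\to\OO((t+s)H)$. As $\theta$ is
natural, $\theta_H$ is $\OO(U)$-linear. As $\pi$ is affine, $\theta_H$ is
therefore an isomorphism of $\OO_{U\times Y}$-modules
$\HH^i(K)|_{U\times Y}\to\HH^i(K')|_{U\times Y}$.

Let $U'=X\setminus H'$ be another such set. Then $U\cap U'$ is the affine
complement of $H+H'$, and restriction to $(U\cap U')\times Y$ acts on
\eqref{e:limit} through the inclusions $\OO(tH)\subset\OO(t(H+H'))$. By
naturality again, $\theta_H$ and $\theta_{H'}$ both restrict to
$\theta_{H+H'}$. Thus the $\theta_H$ glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
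For $E\in\Dqc(X)$, flat base change and two uses of the projection formula
give natural isomorphisms
\begin{align*}
\R\hat\Phi\,\R\Phi(E)
&\cong\R x_*\bigl(\R p'_{y*}\,p_y^*(x^*E\otimes P)\otimes Q\bigr)\\
&\cong\R(xp_y')_*\bigl((xp_y)^*E\otimes p_y^*P\otimes p_y'^*Q\bigr)
\cong F_{\Gamma_X}(E),
\end{align*}
the last because $xp_y=p_1q_x$ and $xp_y'=p_2q_x$. In the same way
$\R\Phi\circ\R\hat\Phi\cong F_{\Gamma_Y}$. So (b) implies (a) and the final
assertion.

If (a) holds, apply the lemma to $\Gamma_X$ and $\OO_\Delta[r]$. The only
non-zero cohomology sheaf of $\Gamma_X$ is then $\OO_\Delta$, in degree $-r$,
which means that $\Gamma_X\cong\OO_\Delta[r]$. The same applies to $\Gamma_Y$.
\end{proof}

Condition (b) has the advantage that it survives the addition of parameters.

\begin{cor}\label{c:param}
If \textup{(b)} holds, then for any variety $T$ it holds for the
correspondence $T\times X\leftarrow T\times Z\to T\times Y$ with the pullbacks
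of $P$ and $Q$.
\end{cor}

\begin{proof}
The maps $q_x$ and $q_y$ are replaced by their products with the diagonal map
of $T$. By flat base change the new convolutions are
$\OO_{\Delta_T}\boxtimes\Gamma_X$ and $\OO_{\Delta_T}\boxtimes\Gamma_Y$, and a
product of diagonals is the diagonal of the product.
\end{proof}

\begin{remark}
In \cite{Mac} the transforms are taken from the start to preserve coherence,
so that (a) says that they are inverse equivalences between $D(X)$ and $D(Y)$
up to a shift. We have not needed this assumption, and it is in fact a
consequence of (b). Indeed, the calculation above is valid for unbounded
quasi-coherent complexes, and an equivalence preserves compact objects, which
on a variety are the perfect complexes \cite{Nee}. This remark is not used
below.
\end{remark}

\section{The Inverse Kernel and the Canonical Bundles}\label{s:can}
From now on $Z=X\times Y$, and $x$ and $y$ are the projections. Put $n=\dim X$
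and $m=\dim Y$. We absorb the shift into $Q$, so that $r=0$.

\begin{thm}\label{t:can}
Suppose that $P,Q\in D(X\times Y)$ define mutually inverse transforms between
$D(X)$ and $D(Y)$, and let $k$ be the rank of $P$. Then $n=m$,
\[
Q\cong\R\lhom(P,x^*\omega_X)[n]\cong\R\lhom(P,y^*\omega_Y)[n],
\]
and $\omega_X^k\cong\OO_X$, $\omega_Y^k\cong\OO_Y$. In particular, if $k\neq0$
then $c_1(X)$ and $c_1(Y)$ vanish with rational coefficients.
\end{thm}

Theorem~3.4 of \cite{Mac} is the case in which $X$ and $Y$ are projective and
$P$ is a sheaf of positive rank. All that we need to know about the canonical
bundle is the formula
\begin{equation}\label{e:koszul}
\OO_\Delta^\vee\cong\delta_*\omega_X^{-1}[-n],
\end{equation}
where $\delta:X\to X\times X$ is the diagonal map. This is the standard local
calculation \cite[III.7.2]{RD}. The dual of the Koszul complex on $n$ local
equations of $\Delta$ has cohomology only in degree $n$. That cohomology is
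the determinant of the normal bundle of $\Delta$, which is $\det T_X$.

\begin{proof}
Let $\pi_{12},\pi_{32}:X\times Y\times X\to X\times Y$ and
$\pi_{13}:X\times Y\times X\to X\times X$ be the projections, and define
\[
\Psi:\Dqc(X\times Y)\to\Dqc(X\times X),\qquad
\Psi(K)=\R\pi_{13*}(\pi_{12}^*K\otimes\pi_{32}^*Q).
\]
This is $\R\hat\Phi$ with parameter space $T=X$, so it is an equivalence by
Theorem~\ref{t:inv} and Corollary~\ref{c:param}. Moreover
$\Psi(P)=\Gamma_X\cong\OO_\Delta$.

Let $\iota:X\times Y\to X\times Y\times X$ be the map $(a,b)\mapsto(a,b,a)$.
Then $\pi_{12}\iota=\pi_{32}\iota=\Id$, and \eqref{e:koszul} pulls back to
$\pi_{13}^*\OO_\Delta^\vee\cong\iota_*x^*\omega_X^{-1}[-n]$. Using the
projection formula for $\pi_{13}$ and then for $\iota$, we find isomorphisms,
natural in $K\in D(X\times Y)$,
\begin{align*}
\Hom(P,K)
&\cong\Hom(\OO_\Delta,\Psi(K))
 \cong H^0\bigl(X\times X,\ \OO_\Delta^\vee\otimes\Psi(K)\bigr)\\
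&\cong H^0\bigl(X\times Y\times X,\
  \pi_{13}^*\OO_\Delta^\vee\otimes\pi_{12}^*K\otimes\pi_{32}^*Q\bigr)\\
&\cong H^0\bigl(X\times Y,\ x^*\omega_X^{-1}[-n]\otimes K\otimes Q\bigr)\\
&\cong\Hom\bigl(Q^\vee\otimes x^*\omega_X[n],\,K\bigr).
\end{align*}
Yoneda's lemma gives $P\cong Q^\vee\otimes x^*\omega_X[n]$. Dualising this
gives the first of the isomorphisms
\[
P^\vee\otimes x^*\omega_X[n]\;\cong\;Q\;\cong\;P^\vee\otimes y^*\omega_Y[m],
\]
and interchanging $(X,P)$ with $(Y,Q)$ in it gives the second.

Now $P\neq0$, so comparing the top degrees in which the two ends have
cohomology gives $n=m$. Cancel the shifts and take determinants. Since
$\det(P^\vee\otimes L)\cong\det(P^\vee)\otimes L^k$ for a line bundle $L$, we
obtain $x^*\omega_X^k\cong y^*\omega_Y^k$. Restriction to $X\times\{b\}$ and
to $\{a\}\times Y$ shows that $\omega_X^k$ and $\omega_Y^k$ are trivial.
\end{proof}

\section{Two Examples}\label{s:ex}
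\begin{example}\label{x:points}
Points cannot replace line bundles in Lemma~\ref{l:limit}. Suppose that
$\dim X>0$ and let $\mathcal M$ be the sheaf of rational functions on
$X\times X$. It is flat and restricts to zero on every $\{a\}\times X$. Hence
$K=\OO_\Delta\oplus\mathcal M$ satisfies $F_K(\OO_a)\cong\OO_a$ for every
closed point $a$. An argument by fibres thus needs to know first that
$\Gamma_X$ is coherent, which is not evident when $x$ and $y$ are not proper.
\end{example}

\begin{example}
The conclusion $c_1(X)=0$ in \cite[Theorem~3.4]{Mac} has to be read modulo
torsion, as we have done. A complex Enriques surface $X$ has an invertible
transform which takes $\OO_a$ to the kernel of a surjection
$\OO_X\oplus\omega_X\to\OO_a$ (see \cite[\S5]{BM}). Here $k=2$, and both
$\omega_X$ and its integral Chern class have order exactly $2$.
\end{example}

\section{Discussion}\label{s:disc}
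We end by listing what has been removed from the earlier proofs. The proof of
Theorem~\ref{t:inv} by points starts from a coherent kernel. It shows that a
complex whose derived fibres are sheaves is a flat sheaf
\cite[Lemma~4.3]{Bri}, then that this sheaf is a line bundle on the diagonal
with its reduced structure, and finally that the line bundle is trivial. The
proof in \cite[\S4]{CS} is the nearest to ours, since it too uses only line
bundles. It first establishes coherence, treats sheaves by Serre vanishing and
the correspondence with graded modules, and then inducts on the number of
cohomology sheaves, completing morphisms of triangles at each step. The
theorem of \cite{Gen} covers the quasi-projective case by way of dg
enhancements and $A_\infty$-functors. Formula \eqref{e:limit} takes the place
of all these steps. In the limit the direct image is taken along an affine
map and so is exact. Every cohomology sheaf then appears at once, whether or
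not it is coherent.

For projective varieties, the equality $n=m$ and the torsion of the canonical
bundles also follow quickly once Serre duality is granted, because
equivalences commute with Serre functors (compare \cite[\S3.1]{BM}). The usual
derivation of the formula for $Q$ needs in addition the kernels of both
adjoints and a comparison of kernels. In section~\ref{s:can} no adjoint of
$\R\Phi$ is computed, and Yoneda's lemma is applied on $X\times Y$, so that it
produces an isomorphism of kernels directly. Global duality is replaced by the
local formula \eqref{e:koszul}, and this is why projectivity drops out of the
statement.

\begin{thebibliography}{99}
\bibitem{Bri} {\sc T.~Bridgeland}, Equivalences of triangulated categories and
Fourier-Mukai transforms, {\it Bull. London Math. Soc.} {\bf 31} (1999),
25--34.

\bibitem{BM} {\sc T.~Bridgeland and A.~Maciocia}, Fourier-Mukai transforms for
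quotient varieties, arXiv:math/9811101.

\bibitem{CW} {\sc A.~C\u ald\u araru and S.~Willerton}, The Mukai pairing, I:
a categorical approach, {\it New York J. Math.} {\bf 16} (2010), 61--98.

\bibitem{CS} {\sc A.~Canonaco and P.~Stellari}, Non-uniqueness of
Fourier-Mukai kernels, {\it Math. Z.} {\bf 272} (2012), 577--588;
arXiv:1009.5577.

\bibitem{Gen} {\sc F.~Genovese}, The uniqueness problem of dg-lifts and
Fourier-Mukai kernels, arXiv:1510.03759.

\bibitem{RD} {\sc R.~Hartshorne}, {\it Residues and Duality}, Lecture Notes in
Math. {\bf 20}, Springer, 1966.

\bibitem{Huy} {\sc D.~Huybrechts}, {\it Fourier-Mukai Transforms in Algebraic
Geometry}, Oxford University Press, 2006.

\bibitem{Kel} {\sc B.~Keller}, Deformed Calabi-Yau completions, {\it J. reine
angew. Math.} {\bf 654} (2011), 125--180.

\bibitem{Mac} {\sc A.~Maciocia}, Generalized Fourier-Mukai transforms, {\it J.
reine angew. Math.} {\bf 480} (1996), 197--211; arXiv:alg-geom/9705001.
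Theorem numbers refer to the arXiv version.

\bibitem{Muk} {\sc S.~Mukai}, Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves, {\it Nagoya Math. J.} {\bf 81} (1981),
153--175.

\bibitem{Nee} {\sc A.~Neeman}, The Grothendieck duality theorem via
Bousfield's techniques and Brown representability, {\it J. Amer. Math. Soc.}
{\bf 9} (1996), 205--236.

\bibitem{Nym} {\sc A.~Nyman}, The Eilenberg-Watts theorem over schemes,
{\it J. Pure Appl. Algebra} {\bf 214} (2010), 1922--1954; arXiv:0902.4886.

\bibitem{Or1} {\sc D.~Orlov}, Equivalences of derived categories and K3
surfaces, {\it J. Math. Sci.} {\bf 84} (1997), 1361--1381.

\bibitem{Or2} {\sc D.~Orlov}, Derived categories of coherent sheaves and
equivalences between them, {\it Russian Math. Surveys} {\bf 58} (2003),
511--591.

\bibitem{VdB} {\sc M.~Van den Bergh}, Non-commutative $\mathbb P^1$-bundles
over commutative schemes, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012),
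6279--6313.
\end{thebibliography}

\end{document}
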